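\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\AC}{\mathrm{QF}\text{-}\mathrm{AC}}
\newcommand{\ER}{\mathrm{QF}\text{-}\mathrm{ER}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TBR}{\mathsf{T}+\mathrm{BR}}
\newcommand{\SX}{\mathcal{S}^{\omega,X}}
\newcommand{\MM}{\mathcal{M}^{\omega}}
\newcommand{\maj}{\vartriangleright}

\begin{document}

\title[Bound extraction for set-valued operators via Herbrand's theorem]{Bound extraction for accretive and (generalized) monotone operators via Herbrand's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

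\begin{abstract}
Pischke's logical metatheorem extracts uniform computable bounds from classical proofs about accretive and (generalized) monotone set-valued operators. We give a short proof of the whole theorem, including dependent choice, the additional axioms $\Delta$ and the statements on the complexity of the bounds. The proof uses no negative translation, no functional interpretation and no separate model of bar recursion over the abstract space. Quantifier-free choice is eliminated by Herbrand's theorem, and the resulting terms are majorized directly in the set-theoretic model. As a by-product, all type restrictions on the formulas and on the axioms $\Delta$ disappear.
\end{abstract}

\maketitle
\noindent
{\bf Keywords:} Proof mining; Metatheorems; Herbrand's theorem; Accretive operators; Monotone operators.\\
{\bf MSC2020 Classification:} 03F10, 03F35, 47H05, 47H06

\section{Introduction}

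\subsection{Motivation and summary}

A proof that some number exists often contains a bound on it, even if the proof is not constructive. The logical metatheorems of proof mining say when this is so and on which data the bound depends. Pischke \cite{Pis} established such a theorem for accretive, monotone and $\rho$-comonotone operators with total or partial resolvents. It yields bar recursive bounds that depend on the space and the operator only through a few numerical parameters. The purpose of this paper is to give a simpler proof of this result, which is Theorem \ref{thm:main} below.

\subsection{A brief history of the argument}

The proof in \cite{Pis} follows the method of Kohlenbach \cite{Koh2005} and Gerhardy and Kohlenbach \cite{GeK2008}; see also \cite{Koh2008}. It has five parts.
\begin{enumerate}
\item[(a)] A negative translation and G\"odel's functional interpretation \cite{Goe}, with Spector's extension \cite{Spe}, are shown to be sound for a system with a type $X$ for the space.
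\item[(b)] As bar recursion fails in the set-theoretic model $\SX$, a second type structure $\mathcal{M}^{\omega,X}$ is built, and Bezem's theorem \cite{Bez} is extended to it.
\item[(c)] The constants are majorized. For the resolvent, this uses nonexpansivity and the resolvent identity.
\item[(d)] The additional axioms $\Delta$ are transferred from $\SX$ to $\mathcal{M}^{\omega,X}$, as in \cite{GuK}.
\item[(e)] The conclusion is transferred back to $\SX$.
\end{enumerate}
For all parts but (c), the paper \cite{Pis} refers to earlier proofs that carry over. The two transfers are the reason for its type restrictions. Subsequent work on operators \cite{KP,PisThesis} and recent metatheorems in other areas \cite{KNW,NOP} likewise rest on the functional interpretation.

\subsection{Reducing the theorem to universal sentences}

Our proof is based on the fact that universal sentences pass to substructures. We show that the given derivation can be replaced by a derivation in pure logic from universal sentences and quantifier-free choice (Lemma \ref{lem:reduce}). Herbrand's theorem then removes the choice axioms and supplies witnessing terms (Lemma \ref{lem:choice}). These two lemmas replace (a). The majorizable elements of $\SX$ form a substructure of $\SX$, so they inherit every true universal sentence, whatever its types. Thus there is no second type structure to build, and (d) and (e) are not needed. Of (b) there remains one well-founded induction (Lemma \ref{lem:spector}), and the operator theory in (c) shrinks to one inequality (Lemma \ref{lem:res}).

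Apart from the elementary syntax of finite type arithmetic, we quote only Herbrand's theorem and three classical facts about Bezem's structure $\MM$ over the natural numbers. That structure is part of the statement, since it is where the bounds are evaluated. We use no metatheorem and no soundness theorem for a proof interpretation.

The ingredients have precedents. The closest is Avigad's method of Herbrand-saturated models \cite{Avi}, which obtains choice principles from Herbrand's theorem and definition by cases. Lemma \ref{lem:choice} is a syntactic finite type version of that idea, with Skolem terms ordered as in the witnessing theorem of \cite{KPT}. The harmlessness of true universal lemmas and the normal form in Lemma \ref{lem:reduce} go back to Kreisel (see \cite{Kre,Koh2008}). The recursions used for induction and dependent choice are those of G\"odel \cite{Goe}, Spector \cite{Spe} and Howard \cite{How1968}; see \cite{EO} for a modern account. Majorization is due to Howard \cite{How1973}, and the induction in Lemma \ref{lem:spector} adapts Bezem's. The treatment of $\Delta$ by bounded Skolem constants and the majorants for the normed space operations are from \cite{GeK2008,GuK,Koh2005}. Our contribution is to combine these so that the machinery listed above becomes unnecessary. The opposite route, from the functional interpretation to Herbrand's theorem, is taken in \cite{Enq,GeK2005}.

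\section{Set-valued operators and their logical systems}\label{sec:systems}

Except for Lemma \ref{lem:res}, this section only recalls the setting of \cite{Pis}.

\subsection{Operators and resolvents}

Let $X\neq\{0\}$ be a real normed space. An operator $A:X\to2^X$ is \emph{accretive} if
\begin{equation}\label{eq:acc}
\norm{p-p'}\leq\norm{p-p'+\gamma(u-u')}\qquad(u\in Ap,\ u'\in Ap')
\end{equation}
for all $\gamma>0$. On an inner product space, $A$ is \emph{$\rho$-comonotone} if $\langle p-p',u-u'\rangle\geq\rho\norm{u-u'}^2$ for all such pairs, and \emph{monotone} if this holds for $\rho=0$. An \emph{index} is a real $\gamma>0$ which, in the comonotone case, also satisfies $\rho>-\gamma/2$. The \emph{resolvent} is $J^A_\gamma=(Id+\gamma A)^{-1}$. The following estimate is folklore.

\begin{lemma}\label{lem:res}
Let $A$ be accretive or $\rho$-comonotone, let $\gamma$ be an index and let $u'\in Ap'$. Then $J^A_\gamma$ is single-valued, and on its domain
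\[
\norm{J^A_\gamma x}\leq\norm{x}+2\norm{p'}+\gamma\norm{u'}.
\]
\end{lemma}
\begin{proof}
Inequality \eqref{eq:acc} also holds in the comonotone case, because
\[
\norm{p-p'+\gamma(u-u')}^2\geq\norm{p-p'}^2+\gamma(2\rho+\gamma)\norm{u-u'}^2.
\]
By \eqref{eq:acc}, the point $x=p+\gamma u$ determines $p$, and $\norm{p-p'}\leq\norm{x-p'-\gamma u'}$.
\end{proof}

\subsection{The base system}

Types are generated from $0$ and $X$ by forming the type $\tau(\xi)$ of functions from $\xi$ to $\tau$. Replacing $X$ by $0$ in $\tau$ gives $\widehat\tau$. A type is \emph{small} if all its arguments have type $0$, and \emph{admissible} if all its arguments have small type. For types without $X$, these conditions mean degree $\leq1$ and degree $\leq2$. We write $1$ for $0(0)$. Letters may stand for finite tuples, with application and recursion read simultaneously. The letters $G,H$ denote quantifier-free formulas. A formula is \emph{universal} or \emph{existential} if it can be prenexed to $\forall w\,G$ or $\exists w\,G$, with $w$ of any types.

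The system $\mathcal{A}^\omega[X,\norm{\cdot}]$ of \cite{Koh2005,Koh2008} has constants for zero, successor, the combinators $\Pi,\Sigma$ and the recursors $R$, as well as $0_X,1_X,+_X,-_X,\cdot_X,\norm{\cdot}_X$. Its only predicate is $=_0$. Every $\alpha$ of type $1$ codes a real $r_\alpha$ with $|r_\alpha|\leq\alpha(0)+1$. The relations $=_\mathbb{R}$ and $\leq_\mathbb{R}$ are universal and $<_\mathbb{R}$ is existential. One defines $x=_Xy$ by $\norm{x-y}=_\mathbb{R}0$, $x\preceq_0y$ by $x\leq y$, and $x\preceq_Xy$ by $\norm{x}\leq_\mathbb{R}\norm{y}$. At higher types, $=$ and $\preceq$ are defined pointwise, so both are universal.

The system consists of classical logic, universal axioms for $=_0$ and the constants, induction for all formulas, and
\begin{align*}
\ER:&\quad\text{from }G\to s=t\text{ infer }G\to r[s]=r[t],\\
\AC:&\quad\forall x\exists y\,G(x,y)\to\exists f\forall x\,G(x,fx),\\
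\DC:&\quad\forall n^0,y\,\exists z\,\varphi(n,y,z)\to\exists f\forall n\,\varphi(n,fn,f(n+1)),
\end{align*}
where $\varphi$ and the types are arbitrary. By $\Delta$ we denote a set of sentences $\forall a\,\exists b\preceq ra\,\forall c\,G(a,b,c)$ with $r$ closed. We put no restriction on their types.

\subsection{Systems for operators}

The system $\mathcal{V}^\omega$ adds constants $\chi_A$, $J$, $\tilde\gamma$, $m_{\tilde\gamma}$, $c_X$ of types $0(X)(X)$, $X(X)(1)$, $1$, $0$, $X$. With $u\in Ax$ standing for $\chi_Axu=_00$, its new axioms are:
\begin{enumerate}
\item[(I)] $\chi_Axu\leq_01$;
\item[(II)] $\gamma>0\to\gamma^{-1}(x-J\gamma x)\in A(J\gamma x)$;
\item[(III)] $u\in Ax\land v\in Ay\to\norm{x-y}\leq\norm{x-y+|\lambda|(u-v)}$;
\item[(IV)] $\tilde\gamma\geq2^{-m_{\tilde\gamma}}$.
\end{enumerate}
Officially, the premise of (II) is $\gamma>2^{-i}$, and the term $\gamma^{-1}$ also depends on $i$. There are the following variants.
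\begin{itemize}
\item $\mathcal{T}^\omega$ adds the parallelogram law.
\item $\mathcal{U}^{*\omega}$ further adds constants $\tilde\rho,n_{\tilde\gamma}$ with $\tilde\rho\geq-\tilde\gamma/2+2^{-n_{\tilde\gamma}}$, replaces (III) by $\tilde\rho$-comonotonicity, and adds the premise $\tilde\rho>-\gamma/2$ to (II).
\item The partial systems $\mathcal{V}^\omega_p,\mathcal{T}^\omega_p,\mathcal{U}^{*\omega}_p$ keep (II) for $x=c_X$. For general $x$, they add to it the premise $\exists y\,(\gamma^{-1}(x-y)\in Ay)$.
\item $\mathcal{T}^\omega$ may be extended by a constant $A^\circ$ of type $X(X)$ and
\[
u\in Ax\to A^\circ x\in Ax\land\langle u-A^\circ x,-A^\circ x\rangle\leq0.\tag{Y}
\]
\item Each of these systems may be extended by a constant $\varpi$ of type $1$ and the sentence $(\mathrm{UC}^*)$:
\begin{multline*}
\forall k,x,y,z\,\exists w\preceq\big(\norm{z}+\tfrac1{k+1}\big)1_X\\
\Big(\norm{x-y}<\tfrac1{\varpi(k)+1}\land z\in Ax\to w\in Ay\land\norm{z-w}\leq\tfrac1{k+1}\Big).
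\end{multline*}
\end{itemize}
We write $\mathcal{C}^\omega$ for any of these systems. The sentence $(\mathrm{UC}^*)$ has the form required in $\Delta$, and we count it as a member of $\Delta$. All other new axioms are universal.

\subsection{The intended models}

The full type structure $\SX$ has $S_0=\mathbb{N}$, $S_X=X$ and $S_{\tau(\xi)}=S_\tau^{S_\xi}$. \emph{Strong majorization} relates $S_{\widehat\tau}$ to $S_\tau$. At the base types, $a\gtrsim x$ means $a\geq|x|$, where $|x|$ is $x$ or $\norm{x}$. At function types, it means that $b\gtrsim y$ implies $ab\gtrsim xy$ and that $b\gtrsim b'$ implies $ab\gtrsim ab'$. (In \cite{Pis}, these clauses are imposed within $\mathcal{M}^{\omega,X}$. At admissible types this gives the same relation, since every functional of small type has a majorant.)

An \emph{intended model} of $\mathcal{C}^\omega$ is $\SX$ over a space and an operator of the kind described by the system. For every index, the resolvent must be total or, in the partial systems, defined at the point $c_X$.\footnote{Totality is m-accretivity in the accretive case, and is equivalent to maximal (co)monotonicity in a Hilbert space. In an incomplete inner product space, `maximal' in \cite{Pis} has to be read as totality, since (II) is false otherwise.} We interpret $\chi_A$ by the characteristic function of the graph, with $0$ for membership. We interpret $J\alpha x$ by $J^A_{r_\alpha}x$ if $r_\alpha$ is an index and this value exists, and by $0$ otherwise. The constants $1_X,\tilde\gamma,m_{\tilde\gamma},n_{\tilde\gamma},\varpi$ receive any values satisfying their axioms. In the presence of (Y), $X$ is a Hilbert space and $A^\circ x$ is the element of least norm in $Ax$, or $0$ if $Ax=\emptyset$. Norms, $\tilde\gamma$ and $\tilde\rho$ are given by the canonical codes
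\[
(r)_\circ(i)=j\big(2\lfloor2^{i+1}r\rfloor,\,2^{i+1}-1\big)\qquad(r\geq0),
\]
where $j$ is Cantor's pairing function. This expression is nondecreasing in $r$ and $i$. A negative $\rho$ is coded by changing the signs of the rationals in $(|\rho|)_\circ$, which does not increase their codes.

In an intended model, all axioms of $\mathcal{C}^\omega$ are true and the defined equality is identity. Hence all theorems of $\mathcal{C}^\omega$ are true.

\begin{definition}
A tuple $\pi=(n,m,l,k)\in\mathbb{N}^4$ \emph{bounds} an intended model if
\[
n\geq\norm{c_X-J^A_{\tilde\gamma}c_X},\qquad m\geq m_{\tilde\gamma},\qquad l\geq|\tilde\gamma|,\qquad k\geq\norm{c_X}.
\]
If the respective constants are present, $\pi$ also contains numbers $o\geq n_{\tilde\gamma}$ and $p\geq|\tilde\rho|$, and functions $g\gtrsim A^\circ$ and $h\gtrsim\varpi$ of type $1$.
\end{definition}

\section{Extracting terms by Herbrand's theorem}

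\subsection{Universal theorems}

For each sentence in $\Delta$, add to $\mathcal{C}^\omega$ Skolem constants $B$ and the universal axiom
\[
\forall a\,\big(Ba\preceq ra\land\forall c\,G(a,Ba,c)\big).
\]
The resulting theory $\mathcal{D}$ proves $\Delta$. By the axiom of choice, every intended model of $\mathcal{C}^\omega$ satisfying $\Delta$ expands to a model of $\mathcal{D}$, which we again call intended.

Let $U$ be the set of universal sentences provable in $\mathcal{D}$. It contains the universal closures of:
\begin{enumerate}
\item[(U1)] $G\to(H(s)\leftrightarrow H(t))$, whenever $\mathcal{D}\vdash G\to s=t$. This comes from $\ER$, and lets us use the equations for $\lambda$-abstraction and recursion inside quantifier-free formulas.
\item[(U2)] $H(s_1)\lor H(s_2)\to H(t)$, where $t$ is the term `if $H(s_1)$ then $s_1$ else $s_2$'.
\item[(U3)] $H(0)\land(H(t)\to H(t+1))\to H(n)$, where the term $t$ searches for the least $i<n$ with $\neg H(i+1)$. This gives quantifier-free induction.
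\end{enumerate}
The terms in (U2) and (U3) exist because all prime formulas are equations between numbers. The three schemas remain available when constants are added, since constants can be substituted for variables.

We write $\vdash_0$ for derivability in classical many-sorted predicate logic without equality. The sorts are the types, application is a family of function symbols, and $=_0$ is an ordinary predicate. We use \emph{Herbrand's theorem} in its basic form (see \cite{Bus}): from a refutation of a set of universal sentences, one can compute finitely many closed instances of them that are propositionally contradictory.

\subsection{Eliminating quantifier-free choice}

\begin{lemma}\label{lem:choice}
Let $V\supseteq U$ be a set of universal sentences, possibly with additional constants. From a derivation of a sentence $\forall x\exists y\,G(x,y)$ from $V+\AC$ in $\vdash_0$, one can compute closed terms $t$ with $V\vdash_0\forall x\,G(x,tx)$.
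\end{lemma}
\begin{proof}
Put $V'=V+\forall y\,\neg G(c,y)$ with new constants $c$. Suppose first that $\AC$ is not used, that is, $V'$ is inconsistent. Herbrand's theorem gives terms $s_i$ with $V\vdash_0\bigvee_iG(x,s_i(x))$. Contract the disjunction by (U2) and abstract $x$ by (U1).

In general, it therefore suffices to turn a refutation of $V'+\AC$ into one of $V'$. The instance of $\AC$ with matrix $H$ and parameters $p$ follows from the universal sentence
\[
\forall p\,\big(\forall y\,\neg H(p,d_H(p),y)\ \lor\ \forall x\,H(p,x,e_H(p)x)\big),
\]
where $d_H,e_H$ are new first-order function symbols. Apply Herbrand's theorem to $V'$ and these sentences. List the finitely many pairs $(H,p)$ for which $d_H(p),e_H(p)$ are involved in the resulting instances, by increasing length of $p$. Replace the terms belonging to the $i$th pair by new constants $d_i,e_i$, outermost occurrences first. This preserves propositional contradictions and takes instances of $V'$ to instances of $V'$. Hence $V'+\Theta_1+\dots+\Theta_r$ is inconsistent, where
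\[
\Theta_i\ \equiv\ \forall y\,\neg H_i(d_i,y)\lor\forall x\,H_i(x,e_ix)
\]
and $H_i(x,y)$ contains $d_j,e_j$ only for $j<i$.

The theory $V''=V'+\Theta_1+\dots+\Theta_{r-1}$ is universal, does not mention $d_r,e_r$, and refutes both disjuncts of $\Theta_r$. So
\[
V''\vdash_0\forall x\exists y\,H_r(x,y)\qquad\text{and}\qquad V''\vdash_0\forall e\,\neg\forall x\,H_r(x,ex).
\]
By the first paragraph, $V''\vdash_0\forall x\,H_r(x,tx)$ for some closed $t$. Thus $V''$ is inconsistent. After $r$ such steps we have refuted $V'$.
\end{proof}

\subsection{Induction and dependent choice}

For all tuples of types $\xi,\eta$, we add constants $F,P$. They take arguments $\omega,q,\varepsilon$ of types $0(\xi(0))$, $\eta(\xi(0))$ and $\xi(\eta(\xi))(\xi)(0)$, and have values of types $\xi(0)$ and $\eta(\xi)$, respectively. With the abbreviations
\begin{equation}\label{eq:abbr}
f=F\omega q\varepsilon,\qquad p=P\omega q\varepsilon,\qquad n=\omega f,\qquad z=\varepsilon n(fn)p,
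\end{equation}
let $\Sp$ be the set of universal closures of the formulas
\[
G(z,pz)\to G(f(n+1),qf).
\]
These express Spector's equations $z=f(n+1)$ and $pz=qf$.

\begin{lemma}\label{lem:reduce}
A derivation of a sentence $\psi$ in $\mathcal{D}$ can be turned into a derivation $U+\Sp+\AC\vdash_0\psi$. If it does not use $\DC$, then $\Sp$ and the constants $F,P$ are not needed.
\end{lemma}
\begin{proof}
The universal axioms belong to $U$. So does the universal closure of the conclusion of each application of $\ER$. It remains to derive induction and $\DC$.

By $\AC$, we have $\forall a\exists b\,H(a,b)\leftrightarrow\exists y\forall a\,H(a,ya)$. Negating both sides shows that every $\exists\forall$-formula is in turn equivalent to a $\forall\exists$-formula. So these two classes coincide up to equivalence. The common class is closed under both quantifiers, and hence contains every formula.

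\emph{Induction.} Let $\varphi(i)\leftrightarrow\forall a\exists b\,H(i,a,b)$, and assume $\varphi(0)$ and $\forall i\,(\varphi(i)\to\varphi(i+1))$. The latter implies
\[
\forall i,y,a\,\exists a',b\,\big(H(i,a',ya')\to H(i+1,a,b)\big).
\]
By $\AC$, we obtain witnesses $a'=Wiya$ and $b=Kiya$ for this, and a $y_0$ with $\forall a\,H(0,a,y_0a)$. Given $n$ and $a$, define $Y$ by upward and $h$ by downward recursion:
\[
Y0=y_0,\quad Y(i+1)=Ki(Yi),\qquad hn=a,\quad hi=Wi(Yi)(h(i+1))\quad(i<n).
\]
Quantifier-free induction gives $H(i,hi,Yi(hi))$ for all $i\leq n$. In particular $\exists b\,H(n,a,b)$, and so $\varphi(n)$ holds.

\emph{Dependent choice.} Write $\varphi$ in $\exists\forall$-form. By adjoining the existential variables to $z$, and dummy variables to $y$, we may assume that $\varphi$ is $\forall w\,H(n,y,z,w)$. The premise of $\DC$ implies $\forall n,y,p\,\exists z\,H(n,y,z,pz)$. If the conclusion fails, $\AC$ therefore gives $\varepsilon,\omega,q$ with
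\[
\forall n,y,p\ H\big(n,y,\varepsilon nyp,p(\varepsilon nyp)\big)\qquad\text{and}\qquad\forall f\,\neg H\big(\omega f,f(\omega f),f(\omega f+1),qf\big).
\]
In the notation \eqref{eq:abbr}, the first formula gives $H(n,fn,z,pz)$. Then $\Sp$ gives $H(n,fn,f(n+1),qf)$, which contradicts the second.
\end{proof}

\section{Majorization in the full type structure}

\subsection{The majorizable elements}

Let $\mathsf{T}$ be G\"odel's calculus of primitive recursive terms in the types without $X$. The calculus $\TBR$ adds Spector's (simultaneous) bar recursion in these types. From $Y,K,L$, it defines a function $Q$ on finite sequences $a$ with
\[
Q(a)=\begin{cases}Ka&\text{if }Y\overline{a}<\mathrm{length}(a),\\ La(\lambda b.Q(a*b))&\text{otherwise}.\end{cases}
\]
Here $\overline a$ is $a$ continued by zeros, and $a*b$ is $a$ with $b$ appended. Let $\MM=(M_\xi)_\xi$ be Bezem's type structure of hereditarily strongly majorizable functionals over $\mathbb{N}$. In degree $\leq1$, we have $M_\xi=S_\xi$. In degree $2$, $M_\xi$ consists of the elements of $S_\xi$ that have a strong majorant. We use the following facts (see \cite{Bez} and \cite{Koh2008}, in particular p.~428 of the latter for (B3)).
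\begin{enumerate}
\item[(B1)] $\MM$ is a model of $\TBR$.
\item[(B2)] Every sequence of elements of $M_\xi$ belongs to $M_{\xi(0)}$.
\item[(B3)] Closed terms of $\TBR$ of degree $\leq2$ denote computable functionals in $\MM$.
\end{enumerate}

We compare $\MM$ directly with $\SX$, using Howard's relation. It has no monotonicity clause.

\begin{definition}\label{def:maj}
For $a\in M_{\widehat\tau}$ and $x\in S_\tau$, define $a\maj x$ by recursion on $\tau$. At the base types it means $a\geq|x|$. At function types it means that $b\maj y$ implies $ab\maj xy$. Let $\mathcal{N}$ consist of all $x$ such that $a\maj x$ for some $a$.
\end{definition}

Clearly $\mathcal{N}$ is closed under application. Order and maxima in $\MM$ are taken pointwise. Supplying all arguments shows:
\begin{enumerate}
\item[(M1)] If $a'\geq a\maj x$ and $x'\preceq x$, then $a'\maj x'$. Every $a$ majorizes the zero functional.
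\item[(M2)] If $a_i\maj x_i$ for all $i\in\mathbb{N}$, then $a^M:=\lambda n.\max_{i\leq n}a_i$ majorizes the sequence $(x_i)$.
\end{enumerate}
In (M2), the functional $a^M$ lies in $\MM$ by (B1) and (B2).

Call a closed term $t$ \emph{uniformly majorized} if we can write down a closed term $t^*$ of $\TBR$ such that $t^*\pi\maj t$ in every intended model bounded by $\pi$. This property is preserved by application.

\begin{lemma}\label{lem:const}
Every closed term of $\mathcal{D}$ is uniformly majorized by a term of $\mathsf{T}$.
\end{lemma}
\begin{proof}
It suffices to treat the constants. Zero, successor, $\Pi$ and $\Sigma$ are majorized by their counterparts in the types $\widehat\tau$. For the counterpart $\widehat R$ of a recursor, induction on $i$ gives $\widehat Ri\maj Ri$, so $\widehat R^M\maj R$. The following majorants are immediate:
\[
\begin{array}{c|c|c|c|c|c|c}
0_X&1_X&+_X&-_X&\cdot_X&\norm{\cdot}_X&\chi_A\\\hline
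0&1&+&\lambda b.b&\lambda a,b.(a(0)+1)b&\lambda b.(b)_\circ&\lambda b,b'.1
\end{array}
\]
\[
\begin{array}{c|c|c|c|c|c|c}
c_X&m_{\tilde\gamma}&\tilde\gamma&n_{\tilde\gamma}&\tilde\rho&A^\circ&\varpi\\\hline
k&m&(l)_\circ&o&(p)_\circ&g&h
\end{array}
\]
For $J$, apply Lemma \ref{lem:res} with $p'=J^A_{\tilde\gamma}c_X$ and $u'=\tilde\gamma^{-1}(c_X-p')$. Since $\norm{p'}\leq k+n$ and $\norm{u'}\leq2^mn$, we get
\[
\lambda a,b.\ b+2(k+n)+(a(0)+1)2^mn\ \maj\ J
\]
in all the systems at once. Finally, each Skolem constant satisfies $B\preceq r$ for a closed term $r$ of $\mathcal{C}^\omega$. So $r^*\pi\maj B$ by (M1).
\end{proof}

\subsection{Solving Spector's equations}

\begin{lemma}\label{lem:spector}
The constants $F,P$ can be interpreted in the intended models so that they are uniformly majorized and, in the notation \eqref{eq:abbr}, $z=f(n+1)$ and $pz=qf$ for all $\omega,q,\varepsilon\in\mathcal{N}$.
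\end{lemma}
\begin{proof}
Let $F$ and $P$ be zero unless $\omega,q,\varepsilon\in\mathcal{N}$. Fix such arguments and any majorants $\omega^*,q^*,\varepsilon^*$. Let $s=(s_0,\dots,s_n)$ range over the nonempty finite sequences of elements of $\mathcal{N}$ of type $\xi$. For $z\in S_\xi$, let $s*z$ be $s$ with $z$ appended if $z\in\mathcal{N}$, and with $0$ appended otherwise. Call $s$ \emph{open} if $\omega\overline s\geq n$.

No infinite sequence $(s_i)$ of elements of $\mathcal{N}$ has only open initial segments. Indeed, choose $a_i\maj s_i$. By (M1) and (M2), $a^M\maj\overline s$ for every initial segment $s$, so $\omega\overline s\leq\omega^*(a^M)$. We may therefore define, by well-founded recursion,
\[
E(s)=\begin{cases}E(s*\varepsilon ns_np_s)&\text{if $s$ is open},\\ \overline s&\text{otherwise},\end{cases}\qquad p_s=\lambda z.\,q(E(s*z)).
\]
This definition does not depend on the majorants. For $a=(a_0,\dots,a_n)$ in $\MM$, bar recursion with $Y=\lambda c.\,\omega^*(c^M)+1$ defines
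\[
E^*(a)=\begin{cases}\max\big(\overline a^M,E^*(a*\varepsilon^*na_np^*_a)\big)&\text{if }\omega^*(\overline a^M)\geq n,\\ \overline a^M&\text{otherwise},\end{cases}\qquad p^*_a=\lambda b.\,q^*(E^*(a*b)).
\]

We claim that $E^*(a)\maj E(s)$ whenever $a_i\maj s_i$ for all $i\leq n$, and argue by well-founded induction on $s$. We have $E^*(a)\geq\overline a^M\maj\overline s$, which settles the case where $s$ is not open. If $s$ is open, then $\omega^*(\overline a^M)\geq\omega\overline s\geq n$, so both recursions take their first branch. The induction hypothesis gives $E^*(a*b)\maj E(s*z)$ for all $b\maj z$, and hence $p^*_a\maj p_s$. Thus $\varepsilon^*na_np^*_a\maj\varepsilon ns_np_s$, and the induction hypothesis for this pair proves the claim. It follows that $p_a^*\maj p_s$ for all such $a$ and $s$. In particular, $\varepsilon ns_np_s$ always lies in $\mathcal{N}$.

Put $F\omega q\varepsilon:=f:=E((0))$. Starting from $(0)$, the recursion appends elements until it reaches a sequence $s=(s_0,\dots,s_r)$ that is not open. Then $f=\overline s$, so $n:=\omega f<r$. Put $P\omega q\varepsilon:=p:=p_{(f0,\dots,fn)}$. Since $n<r$, the recursion passes through $(f0,\dots,fn)$ and then $(f0,\dots,f(n+1))$. Therefore
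\[
f(n+1)=\varepsilon n(fn)p\qquad\text{and}\qquad p(f(n+1))=q\big(E(f0,\dots,f(n+1))\big)=qf.
\]
Finally, $f^*:=E^*((0))\maj f$. So $n\leq\omega^*f^*$ and $f^*i\maj fi$ for all $i$, which gives
\[
\max_{i\leq\omega^*f^*}p^*_{(f^*0,\dots,f^*i)}\maj p.
\]
Both majorants are terms of $\TBR$ in $\omega^*,q^*,\varepsilon^*$. Abstracting these variables gives majorants of $F$ and $P$.
\end{proof}

\section{The bound extraction theorem}

The following is the main theorem of \cite[Section 5]{Pis}. The variants in item (4) of that theorem are the different choices of $\mathcal{C}^\omega$. There, $\sigma$ and the types quantified in $B_\forall$, $C_\exists$ and $\Delta$ are also required to be admissible.

\begin{theorem}\label{thm:main}
Let $\delta$ be of degree $\leq1$, let $\tau$ be admissible and let $s$ be a closed term of $\mathcal{C}^\omega$ of type $\sigma(\delta)$. Let $B_\forall(x,y,z,u)$ be universal and $C_\exists(x,y,z,v)$ existential, with no other free variables. From a derivation
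\[
\mathcal{C}^\omega+\Delta\vdash\forall x^\delta\,\forall y\preceq_\sigma sx\,\forall z^\tau\,\big(\forall u^0B_\forall\to\exists v^0C_\exists\big)
\]
one can extract a closed term $\Phi$ of $\TBR$ with the following property. If an intended model $\SX$ satisfies $\Delta$ and is bounded by $\pi$, then for all $x\in S_\delta$, $z\in S_\tau$ and $z^*\in S_{\widehat\tau}$ with $z^*\gtrsim z$,
\[
\SX\models\forall y\preceq_\sigma sx\,\big(\forall u\leq\Phi(x,z^*,\pi)\,B_\forall\to\exists v\leq\Phi(x,z^*,\pi)\,C_\exists\big).
\]
Here $\Phi$ is evaluated in $\MM$. It is thus a partial functional of $x\in S_\delta$, $z^*\in S_{\widehat\tau}$ and $\pi$, which is total and bar recursive for $z^*\in M_{\widehat\tau}$. Moreover:
\begin{enumerate}
\item[(1)] For $\widehat\tau$ of degree $\leq1$, the functional $\Phi$ is total and computable.
\item[(2)] The variables may be tuples, and the premise may be a finite conjunction of formulas $\forall u\,B_\forall$.
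\item[(3)] If the derivation does not use $\DC$, then $\tau$ may be any type, and $\Phi$ is a term of $\mathsf{T}$ which, evaluated in the full type structure, is total.
\end{enumerate}
\end{theorem}
\begin{proof}
The formula $y\preceq sx\land B_\forall\to C_\exists$ is existential, say $\exists w\,G$, and $\mathcal{D}\vdash\forall x,y,z\,\exists u,v,w\,G$. Lemmas \ref{lem:reduce} and \ref{lem:choice} give closed terms $t_1,t_2,t_3$ with
\begin{equation}\label{eq:witness}
U+\Sp\vdash_0\forall x,y,z\ G(x,y,z,t_1xyz,t_2xyz,t_3xyz).
\end{equation}
By Lemmas \ref{lem:const} and \ref{lem:spector}, the terms $s,t_1,t_2$ have uniform majorants $s^*,t_1^*,t_2^*$.

Take an intended model satisfying $\Delta$, and interpret the Skolem constants and $F,P$ in it as above. By the same two lemmas, $\mathcal{N}$ contains all constants, so it is a substructure of $\SX$. It satisfies $U$ because $\SX$ does, and it satisfies $\Sp$ by Lemma \ref{lem:spector}. Hence it satisfies the sentence in \eqref{eq:witness}. As $G$ is quantifier-free, we get for all $x,y,z\in\mathcal{N}$:
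\begin{equation}\label{eq:true}
\SX\models y\preceq sx\land B_\forall(x,y,z,t_1xyz)\to C_\exists(x,y,z,t_2xyz).
\end{equation}

It remains to majorize the inputs. For $b$ of degree $\leq1$, let $b^+$ be the least function above $b$ that is nondecreasing in each argument (so $b^+=b$ for a number). It is primitive recursive in $b$. Then $x^+\maj x$, and $y\preceq sx$ implies $s^*\pi x^+\maj y$. From $z^*\gtrsim z$ we get $z^*\gtrsim z^*$, so $z^*\in M_{\widehat\tau}$. At a small type, $b\maj c$ implies $b^+\gtrsim c$. Since $\tau$ is admissible, it follows that
\[
z^\sharp:=\lambda b_1,\dots,b_j.\ z^*b_1^+\cdots b_j^+\ \maj\ z.
\]
Thus $x,y,z\in\mathcal{N}$, and both $t_1xyz$ and $t_2xyz$ are at most
\[
\Phi(x,z^*,\pi):=\max_{i=1,2}\ t_i^*\,\pi\,x^+\,(s^*\pi x^+)\,z^\sharp.
\]
The main claim now follows from \eqref{eq:true}. Item (1) follows from (B3). For (2), take the maximum over the witnesses for all the variables $u,v$.

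For (3), we need neither $\Sp$ nor Lemma \ref{lem:spector}. In Definition \ref{def:maj}, take the majorants from $\{a\in S_{\widehat\tau}\mid a\gtrsim a\}$ instead of $M_{\widehat\tau}$. This class is closed under application. The second clause in the definition of $a\gtrsim x$ just says $a\gtrsim a$, so by induction on types $\maj$ is now the relation $\gtrsim$. The proof of Lemma \ref{lem:const} remains valid, since all majorants given there belong to the new class. For $\widehat R^M$, this follows from $\widehat Ri\gtrsim\widehat Ri$, which holds by induction on $i$; for the others, it is clear from their defining equations. The argument above then applies for any $\tau$, with $z^*$ in place of $z^\sharp$, and yields a term $\Phi$ of $\mathsf{T}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(1)] Admissibility of $\tau$ was used only to pass from $z^*$ to $z^\sharp$. If a majorant $z^\sharp\maj z$ is given instead, $\tau$ may be arbitrary even in the presence of $\DC$.
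\item[(2)] The proof allows any further uniformly majorized constants, with universal axioms that are true in the intended models.
\item[(3)] The extraction is an algorithm on derivations, but its repeated use of Herbrand's theorem can be very costly. For analysing a particular proof by hand, the functional interpretation keeps the advantage of being modular.
\end{enumerate}
\end{remark}

\end{document}
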